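\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Iterated additive polynomials: a short proof]{A short proof of the Odoni--Reis theorem on iterated additive polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an additive polynomial, other than a monomial, over a finite field of characteristic $p$, and let $s_A(n)$ be the degree of the splitting field of its $n$-th iterate. Odoni showed in 1999 that the limit points of $s_A(n)/n$ fill an interval $[c_A,pc_A]$. In 2025 Reis refined this result, treated affine polynomials, and gave a nilpotency criterion leading to a closed formula for $s_A(n)$. We give a short, self-contained proof of Reis's theorem in full. It rests on the inequality $s_A(n)/n<p\,s_A(m)/m$ for $n\ge m$, which follows from an inclusion between kernels of commuting maps.
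\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. For a nonconstant $F\in\F_q[X]$, write $F^{(n)}$ for its $n$-th iterate and $s_F(n)$ for the degree over $\F_q$ of the splitting field of $F^{(n)}$. The factorization of these iterates was studied by G\'omez-P\'erez, Ostafe and Shparlinski~\cite{GOS} and by Reis~\cite{R20}. Their lower bounds for the largest degree of an irreducible factor show that, outside explicit exceptional families, $s_F(n)$ is at least a positive constant times $n$.

This slowest rate of growth is attained by the \emph{additive} polynomials $A(X)=\sum a_iX^{p^i}$. Odoni~\cite[Theorem~2]{odoni} proved that, unless $A$ is a monomial, the ratios $s_A(n)/n$ are bounded and their limit points form an interval $[c_A,pc_A]$ with $c_A>0$. His method is to realize the ring of additive polynomials as a maximal order in a skew field.

Reis~\cite{R25} obtained a stronger theorem by more elementary means. He expresses the splitting of an iterate as a compositional factorization of some polynomial $(X^{q^s}-X)^{q^r}$, shows that the factors commute, and iterates the factorization. He then follows the sequence of integers at which $s_A$ jumps, and finds $c_A$ as a monotone limit along it. The positivity of this limit is taken from the general theory in~\cite{R20}. To our knowledge, this is the only earlier proof of the full statement. The special case $A=\sum a_iX^{q^i}$ reduces to orders of ordinary polynomials; see \cite[Theorem~4.1]{R25} and the recent book of Wu and Zhu~\cite[Corollary~9.14]{WZ}.

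The purpose of this note is to give a simpler proof of Reis's result, which we now state.

\begin{theorem}[{Reis~\cite[Theorem~1.2]{R25}}]\label{thm:main}
Suppose that $A\in\F_q[X]$ is additive and is not of the form $aX^{p^h}$. Put $M=s_A(1)$ and, for $b\in\F_q^*$, put $A_b=A+b$.
\begin{enumerate}[(i)]
\item For all $n\ge1$, $s_A(pn)\in\{s_A(n),p\,s_A(n)\}$, and $s_A(n)=Mp^i$ with an integer $0\le i<\log_pn+1$.
\item For all $n\ge 1$ and $b\in\F_q^*$, $s_{A_b}(n)\in\{s_A(n),p\,s_A(n)\}$.
\item The ratios $s_A(n)/n$ are bounded, and there is $c_A>0$ such that their limit points are exactly the points of $[c_A,pc_A]$.
\item The ratios $s_{A_b}(n)/n$ are bounded, and all their limit points lie in $[c_A,p^2c_A]$.
\item For all $k\ge1$, $c_{A^{(k)}}=kc_A$.
\end{enumerate}
Furthermore, let $s_0$ be the largest $n$ with $s_A(n)=M$. There are an integer $r\ge1$ and an additive $R\in\F_q[X]$ such that $A_*(X)=R(X)^q$ satisfies
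\begin{equation}\label{eq:companion}
A_*(A^{(s_0)}(X))=(X^{q^M}-X)^{q^r}.
\end{equation}
We have $c_A\le M/s_0$, and equality holds precisely when $z\mapsto A_*(z)$ is not nilpotent on $\F_{q^M}$. When equality holds,
\begin{equation}\label{eq:formula}
s_A(n)=Mp^{\lceil\log_p(n/s_0)\rceil}\qquad\text{for all }n>s_0.
\end{equation}
\end{theorem}

Our approach is to define $c_A$ as $\inf_n s_A(n)/n$ and to prove at the outset that
\begin{equation}\label{eq:key}
0<c_A\le\frac{s_A(n)}{n}<p\,\frac{s_A(m)}{m}\qquad\text{whenever }n\ge m\ge1.
\end{equation}
Since $s_A(n)/M$ is a power of $p$, this one inequality does three jobs. Taking $m=1$ gives the bound in (i), taking the infimum over $m$ gives Odoni's interval, and taking $m=s_0$ gives formula~\eqref{eq:formula}. The sequence of jumps, on which \cite{R25} bases both (iii) and the final assertions, is not needed, and neither is any result of~\cite{R20}. Moreover, items (i)--(v) are proved with sets of roots alone, without factorizations or multiplicities. We divide polynomials only once, to produce the $A_*$ that the statement asks for.

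\begin{remark}
Several ingredients are not new. From \cite{R25} we keep the use of $p$-th iterates of $X^{q^s}-X$, the first half of the proof of (ii), the deduction of (iv) and (v) from the earlier items, and the idea of iterating~\eqref{eq:companion} after showing by cancellation that $A$ and $A_*$ commute. Bounding a degree from below by counting roots is the idea used in~\cite{R20}. The division of additive polynomials is due to Ore~\cite{ore}, and the translation argument in (ii) is the familiar one from Artin--Schreier theory. Letting Frobenius act on the kernels of the iterates is standard for Drinfeld modules~\cite{goss}. Everything we use, beyond the basic theory of finite fields, is proved below.
\end{remark}

Section~\ref{sec:prep} establishes~\eqref{eq:key}. Section~\ref{sec:proof} deduces the theorem and closes with two comments.

\section{Preparation}\label{sec:prep}

We regard additive polynomials over $\F_q$ as $\F_p$-linear maps of $\overline{\F}_q$; the nonzero ones are surjective. Composition is written as a product, so that $B^k=B^{(k)}$ and $1$ is the identity map. Ordinary powers are always written with the variable, as in $B(X)^k$. The Frobenius map $\phi(x)=x^q$ is bijective and commutes with every additive polynomial over $\F_q$. In characteristic $p$ we have $(\phi^d-1)^{p^j}=\phi^{dp^j}-1$, so
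\begin{equation}\label{eq:frob}
\ker(\phi^d-1)^{p^j}=\F_{q^{dp^j}}\qquad(d\ge1,\ j\ge0).
\end{equation}

\begin{lemma}\label{lem:ker}
If $B$ and $C$ are commuting linear maps with $\ker B\subseteq\ker C$, then $\ker B^k\subseteq\ker C^k$ for all $k\ge1$.
\end{lemma}

\begin{proof}
If $B^kx=0$, then $B^{k-1}x\in\ker B\subseteq\ker C$, so $B^{k-1}(Cx)=0$. By induction on $k$, we get $C^{k-1}(Cx)=0$.
\end{proof}

Now fix $A$ as in Theorem~\ref{thm:main}, and set
\[
s(n)=s_A(n),\qquad V_n=\ker A^n,\qquad c=c_A=\inf_{n\ge1}\frac{s(n)}{n}.
\]
Then $V_1\subseteq V_2\subseteq\cdots$, and $V_n\subseteq\F_{q^d}$ if and only if $s(n)\mid d$.

\begin{lemma}\label{lem:key}
If $1\le m\le n\le p^jm$, then $s(m)\mid s(n)\mid p^js(m)$. Moreover, \eqref{eq:key} holds.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:ker} with $B=A^m$, $C=\phi^{s(m)}-1$ and $k=p^j$ gives, by~\eqref{eq:frob},
\[
V_m\subseteq V_n\subseteq V_{p^jm}\subseteq\F_{q^{p^js(m)}}.
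\]
This is the first claim. Given $n\ge m$, choose $j\ge0$ with $n\le p^jm<pn$. Then $s(n)\le p^js(m)<pn\,s(m)/m$, which is the upper bound in~\eqref{eq:key}.

It remains to see that $c>0$. As $A$ is not a monomial, it has a nonzero root, so $\#V_1\ge p$. As $A$ is surjective, $\#V_n=(\#V_1)^n$. Hence $p^n\le\#V_n\le q^{s(n)}$ for all $n$, and $c\ge\log_qp$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Items (i)--(v)}

\begin{enumerate}[(i)]
\item Lemma~\ref{lem:key} gives $s(n)\mid s(pn)\mid p\,s(n)$. With $m=1$, it shows that $s(n)=Mp^i$ for some $i\ge0$, and that $p^i<pn$.

\item The polynomial $A_b^{(n)}\in\F_q[X]$ differs from $A^{(n)}$ by a constant. So its roots form a coset of $V_n$, and $\phi$ permutes this coset. A field containing the coset contains $V_n$, whence $s(n)\mid s_{A_b}(n)$. The additive map $\phi^{s(n)}$ fixes $V_n$ pointwise, so it acts on the coset as a translation. Its $p$-th power therefore acts trivially, whence $s_{A_b}(n)\mid p\,s(n)$.

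\item By~\eqref{eq:key}, the sequence $s(n)/n$ is bounded. Let $L$ be its set of limit points. Letting $n\to\infty$ in~\eqref{eq:key} and then taking the infimum over $m$, we get $L\subseteq[c,pc]$.

Given $t\in(c,pc)$, put $n_j=\lceil Mp^j/t\rceil$, so that $Mp^j/n_j\to t$. By (i), $s(n_j)/n_j$ equals $Mp^j/n_j$ times an integer power of $p$. A limit point of $s(n_j)/n_j$, being positive, is therefore an element of $L$ of the form $tp^e$ with $e\in\mathbb Z$. The only such number in $[c,pc]$ is $t$, so $t\in L$. As $L$ is closed, $L=[c,pc]$.

\item This is immediate from (ii) and (iii).

\item The polynomial $A^{(k)}$ has a nonzero root, so (iii) applies to it. Since $s_{A^{(k)}}(n)/n=k\cdot s(kn)/(kn)$, we have $[c_{A^{(k)}},pc_{A^{(k)}}]\subseteq[kc,pkc]$. Comparing both endpoints gives $c_{A^{(k)}}=kc$.
\end{enumerate}

\subsection{The closed formula}
The integer $s_0$ exists because $s(n)\ge cn$, and $c\le s(s_0)/s_0=M/s_0$ by the definition of $c$. If $c=M/s_0$, then \eqref{eq:key} with $m=s_0$ reads
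\[
\frac{n}{s_0}\le\frac{s(n)}{M}<p\,\frac{n}{s_0}\qquad(n\ge s_0).
\]
The middle term is a power of $p$, and \eqref{eq:formula} follows.

\subsection{The polynomial $A_*$ and the nilpotency criterion}
All roots of $P=A^{s_0}$ lie in $\F_{q^M}$, so $P(X)$ divides the additive polynomial $Q(X)=(X^{q^M}-X)^{q^{r-1}}$ for some $r\ge1$. Cancelling leading terms with scalar multiples of the additive polynomials $P(X)^{p^j}$, we can write $Q(X)=R(P(X))+E(X)$ with $R\in\F_q[X]$ additive and $\deg E<\deg P$. Then $P(X)$ divides $E(X)$, so $E=0$. Thus $A_*(X)=R(X)^q$ satisfies~\eqref{eq:companion}, that is,
\[
A_*A^{s_0}=\phi^r(\phi^M-1).
\]

The rest of the argument applies to any additive $A_*\in\F_q[X]$ satisfying this identity. Its right side commutes with $A$, so $(AA_*-A_*A)A^{s_0}=0$. As $A$ is surjective, $A$ and $A_*$ commute. Raising the identity to the power $p^i$ and using~\eqref{eq:frob}, we see that $A_*^{p^i}A^{s_0p^i}$ has kernel $\F_{q^{Mp^i}}$. Therefore
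\begin{align*}
c<M/s_0
&\iff V_n\subseteq\F_{q^{Mp^i}}\ \text{ for some $i\ge0$ and some $n>s_0p^i$}\\
&\iff A_*^{p^i}A^{s_0p^i}(V_{s_0p^i+1})=0\ \text{ for some $i\ge0$}\\
&\iff A_*\text{ is nilpotent on }V_1.
\end{align*}
The first step uses the definition of $c$ and the fact that every $s(n)$ has the form $Mp^i$. The second uses that the $V_n$ increase. The third uses that $A^{s_0p^i}$ maps $V_{s_0p^i+1}$ onto $V_1$.

Finally, $A_*$ is nilpotent on $V_1$ if and only if it is nilpotent on $\F_{q^M}$. One direction is clear, since $V_1\subseteq\F_{q^M}$. For the other, suppose that $A_*^k$ kills $V_1$. By Lemma~\ref{lem:ker}, $A_*^{ks_0}$ kills $V_{s_0}$. Since $A^{s_0}A_*$ kills $\F_{q^M}$, we have $A_*(\F_{q^M})\subseteq V_{s_0}$, and so $A_*^{ks_0+1}$ kills $\F_{q^M}$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Comments on the proof}
The infimum defining $c_A$ need not be attained. Let $q=p$ be odd and let $A=(\phi-1)^2=X^{p^2}-2X^p+X$. Then $V_n=\ker(\phi-1)^{2n}$ has $p^{2n}$ elements, so by~\eqref{eq:frob} it lies in $\F_{p^{p^i}}$ exactly when $2n\le p^i$. Hence $s(n)=p^{\lceil\log_p2n\rceil}$ and $c_A=2$, although $s(n)>2n$ for every $n$. Here $M=p$ and $s_0=(p-1)/2$, so $c_A<M/s_0$. In agreement with the criterion, $A_*=\phi(\phi-1)$ is nilpotent on $\F_{p^p}$.

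Because the proof of (i)--(v) involves no polynomial division, it also works in several variables. Let $A$ be a surjective additive polynomial map of $\overline{\F}_q^{\,N}$, defined over $\F_q$, with finite nonzero kernel. Let $b\in\F_q^N$, and define $s_A(n)$ and $s_{A_b}(n)$ as the degrees of the fields generated by the coordinates of the zeros of the $n$-th iterates. Then (i)--(v) hold by the same argument, with $\F_{q^d}^N$ in place of $\F_{q^d}$ and with the count $p^n\le q^{Ns(n)}$ in Lemma~\ref{lem:key}.

\end{document}
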